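# Bulk coexistence and exclusion of pairing gaps in three-component Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three-dimensional Fermi gas in which components 1 and 3 both pair with component 2. Its uniform zero-temperature mean-field grand potential is reduced exactly to one integral with an elementary integrand. For unequal positive scattering lengths and $n_2=n_1+n_3$, we prove that the two gaps coexist in a single bulk phase at every composition, provided $k_Fa\le\sqrt{1+m/m_2}$. If component 2 is at least four times lighter than the others, bulk coexistence also occurs at negative scattering lengths. For equal masses and $-\pi\le ka<0$, with $k$ set by the largest chemical potential, we prove that coexistence is not even metastable away from the SU(2) symmetric point. Within the local density approximation, these results give explicit conditions under which coexistence in a trap survives or disappears at large atom number.

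## 1. Introduction

A fermion with two possible partners can take part in two condensates. Whether these mix or expel each other is a basic question about multicomponent superfluids. Degenerate three-component gases have been prepared in $^6$Li [1, 2], where two of the three interactions can be made dominant.

Most mean-field studies find that one channel wins. This was seen numerically in uniform gases [3, 4] and leads to shell structures in traps [5]. Catelani and Yuzbashyan [6] treated weak coupling analytically. They found only single-gap phases, separated by wide domain walls in which both gaps are nonzero. Recent work has turned to modulated pairing in one and two dimensions [7, 8].

On the molecular side, Bedaque and D'Incao [9] discussed states with two condensates qualitatively. Zhai [10] computed such a state numerically for $^6$Li. He found that separating its two condensates changes the energy very little and usually raises it.

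Nummi, Kinnunen and Törmä [11] solved the Bogoliubov–de Gennes (BdG) equations in a trap near $(k_Fa)^{-1}=-0.5$ and found overlapping gaps. They conjectured that the overlap is mesoscopic and vanishes for large atom numbers. They also reported that a uniform gas at fixed chemical potentials shows no coexistence outside the symmetric case.

Here we prove explicit conditions for both outcomes, without expanding in the gaps, the coupling or the asymmetry. Theorem 1 establishes coexistence as a bulk ground state. Theorem 2 excludes it in a range that contains the couplings just quoted, for arbitrary population imbalance. The competing states are all uniform mean-field states and their macroscopic mixtures. Traps are treated in the local density approximation (LDA).

Section 2 defines the model, and section 3 contains the proofs for the uniform gas. Section 4 adds the trap, section 5 gives the physical consequences, and section 6 concludes.

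## 2. The system setup

Components 1 and 3 have mass $m$ and do not interact with each other. Component 2 has mass $m_2$. As in [11], we use renormalized contact interactions and omit Hartree shifts and three-body effects. We set $\hbar=2m=1$ and write

$$\rho=m/m_2,\qquad b=1+\rho,\qquad \epsilon=k^2,\qquad y_+=\max(y,0).$$

The index $i$ takes the values 1 and 3. The scattering lengths are $a_1=a_{12}$ and $a_3=a_{23}$. The gaps can be taken real, and we use the variables $x_1=\Delta_{12}^2$, $x_3=\Delta_{23}^2$ and $X=x_1+x_3$.

Let $\lambda_j$ be the eigenvalues of

$$H(\epsilon)=\begin{pmatrix}\epsilon-\mu_1&\Delta_{12}&0\\ \Delta_{12}&\mu_2-\rho\epsilon&\Delta_{23}\\ 0&\Delta_{23}&\epsilon-\mu_3\end{pmatrix}.$$

The grand potential per volume at zero temperature is

$$4\pi^2\Omega(x)=\int_0^\infty\! d\epsilon\,\sqrt\epsilon\,\Big[\rho\epsilon-\mu_2+\sum_j\min(\lambda_j,0)+\frac{X}{b\epsilon}\Big]-\frac{\pi}{b}\sum_i\frac{x_i}{a_i}.\tag{1}$$

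Suppose that $\Omega$ has a unique minimizer on $x_1,x_3\ge0$. That state then has lower energy than every other uniform state, and every macroscopic mixture of uniform states, with the same mean densities. We call it the ground state.

We also need the *fully paired* potential $\Omega_p$, obtained by replacing $\sum_j\min(\lambda_j,0)$ in (1) with the lowest eigenvalue. It describes the wave function of [10], which has $n_2=n_1+n_3$. It depends on the chemical potentials only through $M_i=\mu_i+\mu_2$.

## 3. Homogeneous system

### 3.1. Reduction to a single integral

Define

$$F(v)=\sum_i\frac{x_i}{v-\mu_i},\qquad S(v)=-F'(v),\qquad e(v)=\frac{\mu_2+v-F(v)}{b}.\tag{2}$$

The vector

$$\psi(v)=\Big(\frac{\Delta_{12}}{\mu_1-v},\,1,\,\frac{\Delta_{23}}{\mu_3-v}\Big)$$

has squared norm $1+S(v)$. It is an eigenvector of $H(\epsilon)$ with eigenvalue $\epsilon-v$ exactly when $e(v)=\epsilon$.

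Take $x_1,x_3>0$ and $\mu_3<\mu_1$. Since $e'=(1+S)/b>0$, the function $e$ rises from $-\infty$ to $\infty$ on each of the three intervals cut out by its poles. The roots of $e(v)=\epsilon$ therefore show the familiar interlacing of an arrowhead matrix,

$$v_{\rm I}<\mu_3<v_{\rm II}<\mu_1<v_{\rm III}.$$

Level $j$ is occupied when $v_j>\epsilon$.

The number of roots above a given $v$ equals the number of poles above $v$, plus one if $e(v)<\epsilon$. Integrating this count over $v>\epsilon$ gives

$$\sum_j\min(\lambda_j,0)=-\sum_i(\mu_i-\epsilon)_+-\int_\epsilon^\infty dv\,\theta(\epsilon-e(v)).$$

Insert this into (1) with a cutoff $\epsilon<\Lambda$, and integrate over $\epsilon$ first. The $x$-dependent part of the double integral is $\frac23\int_0^\infty\min(e_+,v,\Lambda)^{3/2}dv$. The counterterm is $2X\sqrt\Lambda/b=\int_0^{b\Lambda}Xb^{-3/2}v^{-1/2}dv$. Subtracting the value at $x=0$ and letting $\Lambda\to\infty$ yields

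$$4\pi^2[\Omega(x)-\Omega(0)]=\int_0^\infty\! dv\,\Big[G_v(e(v))-G_v\Big(\frac{\mu_2+v}{b}\Big)+\frac{X}{b^{3/2}\sqrt v}\Big]-\frac\pi b\sum_i\frac{x_i}{a_i},\tag{3}$$

where

$$G_v(e)=\tfrac23\min(e_+,v)^{3/2}.$$

By continuity, (3) also holds for $x_i=0$ and for $\mu_1=\mu_3$. The point of (3) is that **$e(v)$ is affine in $x$**. The power $3/2$ is convex and favours mixing. The minimum with $v$, which represents Fermi surfaces, is concave and favours separation.

For any set $O$, replacing $G_v(e(v))$ by $\frac23e_+^{3/2}$ on $O$ and by $\frac23v^{3/2}$ outside $O$ gives an upper bound on $\Omega$. At a point with $x_1,x_3>0$, choose $O=\{v:e(v)<v\}$. The bound then touches $\Omega$ at that point. It is twice differentiable there, because the zeros of $e$ are simple and $e_+$ vanishes on $O$ near the poles. A local minimum with both gaps nonzero must therefore obey the gap equations

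$$\Phi_i\equiv{\rm f.p.}\!\int_A\frac{\sqrt{e(v)}}{v-\mu_i}\,dv=-\frac{\pi}{a_i},\qquad A=\{v:0<e(v)<v\}.\tag{4}$$

Here f.p. means cutting the integral off at $v=b\Lambda$, or equivalently at $\epsilon=\Lambda$, subtracting $2\sqrt\Lambda$ and letting $\Lambda\to\infty$. We will use

$${\rm f.p.}\!\int_0^\infty\frac{\sqrt\epsilon\,d\epsilon}{\epsilon+c}=-\pi\sqrt c\qquad(c\ge0),\tag{5}$$

$$J(y,c)\equiv{\rm f.p.}\!\int_y^\infty\frac{\sqrt\epsilon\,d\epsilon}{\epsilon-c}=\sqrt c\,\ln\frac{\sqrt y+\sqrt c}{\sqrt y-\sqrt c}-2\sqrt y\qquad(0<c<y).\tag{6}$$

### 3.2. Coexistence in the fully paired gas

Let $\mu_*=\max(\mu_1,\mu_3)$ and $v_0=\inf\{v>\mu_*:e(v)>0\}$. The lowest eigenvalue of $H$ is

$$\epsilon-\mu_*-\int_{\mu_*}^\infty\theta(\epsilon-e(v))\,dv.$$

The preceding calculation then shows that, apart from terms affine in $x$, $4\pi^2\Omega_p$ is the regularized integral of $\frac23e(v)_+^{3/2}$ over $v>\mu_*$. Its derivatives are

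$$4\pi^2\frac{\partial\Omega_p}{\partial x_i}=-\frac{\Phi_i+\pi/a_i}{b},\qquad 4\pi^2\frac{\partial^2\Omega_p}{\partial x_i\partial x_j}=\frac1{2b^2}\int_{v_0}^\infty\frac{dv}{\sqrt{e}\,(v-\mu_i)(v-\mu_j)}.\tag{7}$$

For $\Omega_p$, the domain $A$ in the definition of $\Phi_i$ is replaced by $(v_0,\infty)$.

The Hessian is a Gram matrix. If $\mu_1\ne\mu_3$, the functions $1/(v-\mu_i)$ are linearly independent, so **$\Omega_p$ is strictly convex at every coupling**.

**Proposition 1.** *Let $1/a_1\ne1/a_3$ and $n_1,n_3>0$. There are $M_1\ne M_3$ for which $\Omega_p$ has a unique minimizer with these densities. Both of its gaps are nonzero.*

*Proof.* For any $M_1,M_3$ a minimizer exists, since $\Omega_p$ grows as $X^{5/4}$. For $M_1\ne M_3$ it is unique by strict convexity. For $M_1=M_3$, $\Omega_p$ is a strictly convex function of $X$ plus a linear term that prefers one channel, so the minimizer is again unique.

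At the minimizer, (7) gives

$$\Phi_i\le-\pi/a_i,\quad\text{with equality if }x_i>0.\tag{8}$$

This forces $e(\mu_*+0)\le0$, since otherwise one $\Phi_i$ diverges logarithmically to $+\infty$. For every $\epsilon>0$ the lowest eigenvalue is therefore simple, with eigenvector $\psi(v)$ at some $v>\mu_*$. In particular, $n_i>0$ exactly when $x_i>0$.

The function $-\Omega_p$ is convex in $(M_1,M_3)$, because a lowest eigenvalue is concave in the matrix entries. We apply Danskin's theorem [12]: the maximum of a continuous family of convex functions over a compact set is differentiable wherever the maximizing member is unique and differentiable, and it has that member's gradient. Hence the pressure $P=-\min_x\Omega_p$ is convex and differentiable, and its gradient gives the densities.

The trial state $x=0$ shows that $P\ge C\max(M_1,M_3,0)^{5/2}$ with $C>0$. Thus $n_1M_1+n_3M_3-P$ attains its maximum, and at that point the densities have the prescribed values. Both $x_i$ are then positive. Finally, $M_1=M_3$ would give $\Phi_1=\Phi_3$, contradicting (8). ∎

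Separation into two fully paired phases therefore always costs energy. This proves, for all unequal couplings, what was usually observed in the numerics of [10]. It remains to compare with states that contain unpaired atoms.

**Proposition 2.** *Let $\mu_1\ne\mu_3$ and $\mu_1,\mu_3\le0$. Let $x^*$ be a stationary point of $\Omega_p$ with both gaps nonzero and*

$$\rho v_0\ge\mu_2.\tag{9}$$

*Then $x^*$ is the unique global minimizer of $\Omega$. If all these inequalities are strict, coexistence persists under small changes of the chemical potentials and scattering lengths.*

*Proof.* Put $\bar v=\max(\mu_2/\rho,0)$. For $v>\bar v$ and every $x$, we have $F\ge0$ and hence $e(v)\le(\mu_2+v)/b\le v$. On this range $G_v(e)=\frac23e_+^{3/2}$.

Delete the nonnegative term $G_v(e(v))$ from (3) on $0<v<\bar v$. The result is a lower bound $\Omega_\flat\le\Omega$, which is strictly convex by the argument used for $\Omega_p$.

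At $x^*$ we have $v_0\ge\bar v$. For $\mu_2>0$ this is (9), and for $\mu_2\le0$ it follows from $v_0+\mu_2=F(v_0)>0$. So the deleted term vanishes at $x^*$, and $\Omega_\flat$ has the same gradient there as $\Omega_p$, namely zero. For $x\ne x^*$,

$$\Omega(x)\ge\Omega_\flat(x)>\Omega_\flat(x^*)=\Omega(x^*).$$

Only level III is occupied at $x^*$, so this is the fully paired state itself. Persistence follows from the implicit function theorem, because the Hessian (7) is nonsingular. ∎

**Theorem 1.** *Let $a_{12}\ne a_{23}$ be positive, let $n_1,n_3>0$ and $n_2=n_1+n_3$, and put $k_F=(6\pi^2n_2)^{1/3}$. If*

$$k_F\max(a_{12},a_{23})\le\sqrt{1+m/m_2},$$

*the ground state is a single uniform phase in which both gaps are nonzero.*

*Proof.* We first show that, for positive $a_i$, every minimizer of $\Omega_p$ satisfies

$$v_0-\mu_i\ge b/a_i^2,\qquad v_0+\mu_2\le bk_F^2.\tag{10}$$

Since $e'\ge1/b$, we have $e(v)\ge(v-v_0)/b$ for $v>v_0$. Equation (5) then gives $\Phi_i\ge-\pi\sqrt{(v_0-\mu_i)/b}$. Combined with (8), this is the first inequality.

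The occupation number of component 2 is $S/(1+S)$. With $k=\sqrt{e(v)}$, an integration by parts gives

$$4\pi^2n_2=\frac1b\int_{v_0}^\infty\sqrt e\,S\,dv=\frac1b\int_0^\infty F\,dk.$$

Here $F=\mu_2+v-bk^2\ge(\mu_2+v_0-bk^2)_+$. Thus $4\pi^2n_2\ge\frac23[(v_0+\mu_2)/b]^{3/2}$, which is the second inequality.

Now take the state of Proposition 1. Only $M_1$ and $M_3$ are fixed, so we may choose $\mu_*=0$. For the channel with $\mu_i=0$, (10) and the hypothesis give

$$v_0\ge b/a_i^2\ge k_F^2\ge(v_0+\mu_2)/b.$$

This is (9), and Proposition 2 applies. ∎

### 3.3. Exclusion at negative scattering lengths

**Theorem 2.** *Let all masses be equal and put $\mu_{\max}=\max(\mu_1,\mu_2,\mu_3)$. Suppose that $a_{12},a_{23}<0$ and*

$$\mu_{\max}\,a_i^2\le\pi^2\qquad(i=1,3).$$

*Then $\Omega$ has no local minimum with both gaps nonzero, unless $\mu_1=\mu_3$ and $a_{12}=a_{23}$.*

If $\mu_1=\mu_3$, then $\Phi_1=\Phi_3$, and (4) requires $a_1=a_3$. If $\mu_{\max}\le0$, then $e\le v/2$ and $v-\mu_i\ge v$ on $A$. This gives $\Phi_i\le0$, which contradicts (4). We may therefore assume $\mu_3<\mu_1$ and $\mu_{\max}>0$, with $b=2$.

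Fix $x_1,x_3>0$ and define

$$r=\sup\{v\in(\mu_3,\mu_1):e(v)<v\}.$$

Then $\mu_3<r<\mu_1$ and $e(r)=r$. When $r>0$, it is the energy $k^2$ of a Fermi surface of unpaired atoms. Let $v_+>\mu_1$ solve $e(v_+)=r$.

Two facts follow from these definitions:

- Points of $A$ with $v>r$ have $v>\mu_1$, and hence $e(v)<(\mu_2+v)/2$.
- Points of $A$ with $e(v)>r$ have $v>v_+$.

Lemma 1 shows that a large enough Fermi sea destabilizes the state. Lemma 2 shows that otherwise the gap equations cannot hold.

**Lemma 1.** *The point $x$ is not a local minimum if*

$$r>0,\qquad \mu_2\le5r,\qquad v_+\le9r.\tag{11}$$

*Proof.* Vary $x_i\to x_i[1+t/(r-\mu_i)]$. Then $e\to e-tB/2$, where

$$B(v)=\sum_i\frac{x_i}{(r-\mu_i)(v-\mu_i)}=\frac{F(r)-F(v)}{v-r},\qquad B(r)=S(r).$$

In the upper bound of section 3.1, also move the endpoint $r$ of $O$ to $r+t$. To second order, this shift adds

$$\sqrt r\int_0^t\big[(e'(r)-1)s-tS(r)/2\big]\,ds=-\tfrac14\sqrt r\,[1+S(r)]\,t^2.$$

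The second derivative of the bound on $4\pi^2\Omega$ is therefore

$$D=\frac18\int_A\frac{B^2}{\sqrt e}\,dv-\frac{\sqrt r}{2}[1+S(r)].$$

It suffices to show that $D<0$.

Expand the vector $\psi(r)-(0,1,0)$ in the orthogonal eigenvectors $\psi(v_j)$ of $H(\epsilon)$. This gives the sum rule

$$\sum_j\frac{B(v_j)^2}{1+S(v_j)}=S(r).$$

Since $dv_j=2\,d\epsilon/(1+S)$, the part of $\int_AB^2e^{-1/2}dv$ with $e<r$ is at most $4\sqrt r\,S(r)$. Hence

$$8D\le T-4\sqrt r,\qquad T=\int_{A,\;v>v_+}\frac{B^2}{\sqrt e}\,dv.$$

Choose the energy unit so that $r=1$, and put $w=v-1$ and $\ell=v_+-1\le8$. We have $F(1)=\mu_2-1\le4$ and

$$e=1+w(1+B)/2.$$

For $w>\ell$, the product $wB=F(1)-F(v)$ increases from $-\ell$ towards $F(1)$. Also, $e<v$ means $B<1$. On the domain of $T$, therefore,

$$-\ell/w\le B\le\min(1,4/w).$$

At fixed $w$, the ratio $B^2/\sqrt e$ increases with $|B|$ for either sign of $B$. It is thus at most the larger of $g_\ell(w-\ell)$ and $g(w)$, where

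$$g_\ell(y)=\frac{\ell^2}{(\ell+y)^2\sqrt{1+y/2}},\qquad g(w)=\begin{cases}(1+w)^{-1/2},&w\le4,\\[2pt] 16\,w^{-2}(3+w/2)^{-1/2},&w\ge4.\end{cases}$$

If $4\le\ell\le8$, then $g(w)\le g_\ell(w-\ell)\le g_8(w-\ell)$, and

$$T\le\int_0^\infty g_8\,dy=\frac{32\pi}{9\sqrt3}-\frac83<3.79.$$

If $\ell\le4$, then $g_\ell\le g_4\le g$. The last inequality follows from $(1+y/4)^4\ge1+y$ when $y\le4$, and from $(1+4/y)(1+y/2)\ge3+y/2$ when $y\ge4$. Since $g$ is decreasing,

$$T\le\int_0^\infty g\,dw=2(\sqrt5-1)+\frac{4\sqrt5}{3}-\frac{4\ln(4+\sqrt{15})}{3\sqrt3}<3.87.$$

In both cases $T<4$, so $D<0$. ∎

**Lemma 2.** *If (11) fails, then $\min(\Phi_1,\Phi_3)<\sqrt{\mu_{\max}}$.*

*Proof.* Changing variables in (4) gives

$$\Phi_i={\rm f.p.}\!\int_0^\infty2\sqrt\epsilon\,\phi_i\,d\epsilon,\qquad \phi_i=\sum_{j:\,v_j>\epsilon}\frac1{(v_j-\mu_i)[1+S(v_j)]}.$$

We need three pointwise bounds. Differentiate the identity

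$$2[e(v)-\epsilon](v-\mu_1)(v-\mu_3)=\prod_j(v-v_j)$$

at $v=v_j$. This shows that term $j$ of $\phi_3$ equals $(v_j-\mu_1)/\prod_{l\ne j}(v_j-v_l)$. For $\phi_1$, replace $\mu_1$ by $\mu_3$.

The three terms sum to zero. So $\phi_i$ equals term III if only level III is occupied, equals minus term I if exactly II and III are occupied, and vanishes otherwise. Interlacing then gives:

| Occupied levels | Bound on $\phi_3$ | Bound on $\phi_1$ |
|---|---|---|
| III | $1/(v_{\rm III}-v_{\rm I})$ | $1/(v_{\rm III}-v_{\rm II})$ |
| II and III | $1/(v_{\rm II}-v_{\rm I})$ | $1/(v_{\rm III}-v_{\rm I})$ |

The largest eigenvalue satisfies $\epsilon-v_{\rm I}\ge H_{22}=\mu_2-\epsilon$. Consequently, whenever the denominators are positive,

$$\phi_3\le\frac1{\mu_2-\epsilon},\qquad \phi_1\le\frac1{v_{\rm III}-\epsilon}.\tag{12}$$

For the third bound, note that $(v-\mu_3)S-F=x_1(\mu_1-\mu_3)/(v-\mu_1)^2\ge0$. For $v\in A$ this gives

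$$(v-\mu_3)(1+S)\ge2(v-e)+\mu_2-\mu_3>\mu_2-\mu_3.\tag{13}$$

We now treat four cases, using the fact that $\Phi_i$ scales as the square root of an energy.

*(a) $\mu_2>\max(5r,0)$.* Set $\mu_2=1$, so that $\mu_3<r<1/5$. Split $A$ at $v=3/5$.

For $v<3/5$ we have $\epsilon<3/5$, and level I is empty. If one level contributes at a given $\epsilon$, (13) bounds its term by $5/4$. If two contribute, then $\epsilon<v_{\rm II}\le r$, and (12) bounds their sum by $5/4$. This part of $\Phi_3$ is at most $\frac52\cdot\frac23(3/5)^{3/2}=\sqrt{3/5}$.

For $v>3/5$, use $e\le\min(v,(1+v)/2)$ and $v-\mu_3>v-1/5$. Altogether,

$$\begin{aligned}\Phi_3\le c_0&\equiv\sqrt{3/5}+\big[J(\tfrac35,\tfrac15)-J(1,\tfrac15)\big]+J(1,\tfrac35)\\&\approx0.7746+0.6094-0.4017<0.99.\end{aligned}$$

*(b) $\mu_1>0$, $\mu_2\le\mu_1/5$ and $r\le3\mu_1/5$.* Set $\mu_1=1$. The definition of $r$ gives $e(3/5)\ge3/5$, which implies $x_1\ge\frac25(\frac35-\mu_2)\ge\frac4{25}$.

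Only $w=v-1>0$ contributes positively to $\Phi_1$, and there

$$e\le\bar e(w)=\frac35+\frac12\Big(w-\frac{4}{25w}\Big).$$

For $w<2/5$, we have $\bar e<3/5$ and $dw/w\le\frac52\,d\bar e$, so this part is at most $\sqrt{3/5}$. For $w>2/5$, we have $\bar e\le\min(u,(1+u)/2)$ with $u=w+1/5$. These are the same estimates as in (a), so $\Phi_1\le c_0<1$.

*(c) $r>0$, $v_+>9r$ and $6r/5\le\mu_2\le5r$.* Set $r=1$. For $\epsilon<1$ use (12). For $\epsilon>1$ use $v>9$, $e\le(5+v)/2$ and $v-\mu_3>v-1$. Then

$$\Phi_3\le\int_0^1\frac{2\sqrt\epsilon\,d\epsilon}{6/5-\epsilon}+J(7,3).$$

The integral equals $4\big[\sqrt{6/5}\,\operatorname{artanh}\sqrt{5/6}-1\big]<2.77$, and $J(7,3)<-2.57$. Hence $\Phi_3<1$.

*(d) $r>0$, $v_+>9r$, $\mu_2\le6r/5$ and $\mu_1\le6r$.* Set $r=1$. For $\epsilon<1$, the bound $e'\ge1/2$ gives $v_{\rm III}\ge v_+-2(1-\epsilon)$, so $\phi_1<1/7$ by (12). For $\epsilon>1$ use $v>9$, $e\le(6/5+v)/2$ and $v-\mu_1\ge v-6$. Then

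$$\Phi_1\le\tfrac4{21}+J(5.1,3.6)<0.20+0.13<1.$$

Since $r<\mu_1\le\mu_{\max}$, each case gives the claimed bound. The cases are exhaustive:

- If $r\le0$, then (a) applies when $\mu_2>0$, and (b) applies otherwise.
- If $r>0$ and $\mu_2>5r$, then (a) applies.
- Otherwise $v_+>9r$. Then (c) or (d) applies, unless $\mu_2<6r/5$ and $\mu_1>6r$, in which case (b) applies. ∎

At a local minimum, (4) and the hypothesis of Theorem 2 require $\Phi_i=\pi/|a_i|\ge\sqrt{\mu_{\max}}$ in both channels. Lemma 2 then forces (11), which Lemma 1 forbids. This proves Theorem 2. ∎

## 4. Harmonic trap – the local density approximation

Consider equal masses in a common harmonic potential $V(\mathbf r)\ge0$, with atom numbers $N_\sigma$ and total $N$. In the LDA, each point is in the uniform ground state at chemical potentials $\mu_\sigma-V(\mathbf r)$.

An ideal one-component gas at chemical potential $\mu>0$ contains

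$$N_{\rm id}(\mu)=\frac1{6\pi^2}\int(\mu-V)_+^{3/2}\,d^3r\propto\mu^3$$

atoms. In the trap we define $E_F=k_F^2$ by $N_{\rm id}(E_F)=N_2$. Two estimates convert the uniform results into conditions on atom numbers.

**A general bound.** The local pressure $p=-\min\Omega$ is at least that of the ideal gas of any single component. The total density is $-dp/dV$, and the volume element is $C\sqrt V\,dV$. Integration by parts gives $N=\frac C2\int_0^\infty p\,V^{-1/2}dV$. Hence $N\ge N_{\rm id}(\mu_{\max})$, or

$$\mu_{\max}\le E_F\,(N/N_2)^{1/3}.\tag{14}$$

**Positive scattering lengths and $N_2=N_1+N_3$.** The function $\int P(M_1-2V,M_3-2V)\,d^3r$ is convex, differentiable and nonnegative, and it grows superlinearly with $\max(M_1,M_3)$. As in Proposition 1, we can choose $M_1,M_3$ so that the fully paired profile has any prescribed $N_1,N_3>0$.

Subtracting the two inequalities (10) at each point gives

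$$[6\pi^2n_2(\mathbf r)]^{2/3}\ge M_i/2-V(\mathbf r)+1/a_i^2.$$

Integrating the resulting lower bound on $n_2$ over the trap yields

$$M_i/2\le k_F^2-1/a_i^2.\tag{15}$$

## 5. Results

**Coexistence that disappears with system size.** By (14), Theorem 2 applies at every point of the trap if

$$a_{12},a_{23}<0,\qquad k_F|a_i|\le\pi\,(N_2/N)^{1/6}.$$

For $a_{12}\ne a_{23}$, the two gaps then overlap nowhere, whatever the populations.

The composition $N_1:N_2:N_3=0.8:1:0.7$ used in [11] has $N/N_2=2.5$. The condition holds for it whenever $(k_Fa_i)^{-1}\le-0.38$. This includes the couplings $-0.50$ and $-0.45$ of the profiles in [11], and the whole coexistence window $-0.51<(k_Fa_{23})^{-1}<-0.47$ reported there.

Within the LDA, that window shrinks to at most the single point $a_{12}=a_{23}$. At that point overlap requires $\mu_1=\mu_3$ and is a consequence of the SU(2) degeneracy. This confirms the conjectured separation at these couplings.

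**Coexistence that survives.** Let $N_2=N_1+N_3$ with $N_1,N_3>0$, and suppose that

$$0<k_Fa_i\le1,\qquad a_{12}\ne a_{23}.$$

By (15), both $M_i$ are nonpositive, so we can take $\mu_2=0$ and $\mu_i=M_i$. All local chemical potentials are then nonpositive, only the lowest level is occupied, and $\Omega=\Omega_p$ for every $x$. The fully paired profile is thus the LDA ground state.

Its densities are continuous, because the gradient of a differentiable convex function is continuous. By (5) and (8), the cloud occupies the region where $M_i-2V>-2/a_i^2$ for at least one $i$. This region is connected, and it is the union of the nonempty open sets $\{n_1>0\}$ and $\{n_3>0\}$. These sets must therefore intersect, and both gaps are nonzero on the intersection.

At fixed $k_Fa_i$ and $N_1/N_3$, the scaled profile depends only on $V/E_F$. The coexistence region consequently holds a positive fraction of the volume and of the atoms, **independent of $N$**.

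The dilute limit shows why the energy differences in [10] were small. Evaluating the Hessian (7) at $x=0$ and $M_i=-b/a_i^2$ gives

$$\frac{\partial_1\partial_3\Omega_p}{\sqrt{\partial_1^2\Omega_p\,\partial_3^2\Omega_p}}=\frac{2\sqrt{a_{12}a_{23}}}{a_{12}+a_{23}}.$$

This ratio is below one, as miscibility requires, but only by an amount quadratic in $a_{12}-a_{23}$.

**Bulk coexistence at negative scattering lengths.** The assumption of equal masses in Theorem 2 matters. For general $\rho$, start from $\mu_1=\mu_3=0$ and $\mu_2=2\bar\mu>0$. Condition (9) holds strictly when $e(\mu_2/\rho)<0$, that is, when

$$\sqrt X/\bar\mu>2\sqrt{1+\rho}/\rho.$$

At this point both $\Phi_i$ reduce to the usual two-component gap function. It decreases with $X$ and changes sign at the unitarity ratio $\sqrt X/\bar\mu\approx1.16$ [13]. For $\rho\ge4$ we have $2\sqrt{1+\rho}/\rho<1.12$, so we can choose $X$ such that (9) is strict and $\Phi_i>0$.

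Now split $X$ into any $x_1,x_3>0$, and move $\mu_1,\mu_3$ to distinct, slightly negative values. By continuity, (9) remains strict and the scattering lengths $a_i=-\pi/\Phi_i$ are both negative. Proposition 2 then gives an open set of parameters with a unique two-gap ground state.

For $^6$Li paired with two states of $^{40}$K, this construction covers $0.84<\sqrt X/\bar\mu<1.16$. The lower limit tends to zero as $\rho\to\infty$, so arbitrarily weak attraction suffices at a large enough mass ratio. Choosing the central chemical potentials of a trap in this open set gives a two-gap core whose relative size does not decrease with $N$.

## 6. Conclusions

Equation (3) identifies the two effects that decide whether the gaps coexist. Without Fermi surfaces, the three-dimensional grand potential is strictly convex in the squared gaps, and the condensates mix. A sufficiently large unpaired Fermi sea makes the mixed state unstable. Coexistence is thus a bulk phase on open sets of chemical potentials, while for equal masses it is excluded over an explicit range of negative scattering lengths.

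The constants in both theorems are sufficient conditions, and we have not located the exact boundary near resonance. We have not compared with spatially modulated pairing or proved convergence of the BdG equations to the LDA. Fluctuations and three-body physics lie outside the model, and they may matter for nearly equal scattering lengths or large mass ratios.

Experimentally, the two regimes differ in their density profiles. The mixed phase has $n_2=n_1+n_3$ locally, with a continuously varying composition over a finite fraction of the cloud.

## References

[1] T. B. Ottenstein et al., Phys. Rev. Lett. **101**, 203202 (2008).

[2] J. H. Huckans et al., Phys. Rev. Lett. **102**, 165302 (2009).

[3] T. Paananen, J.-P. Martikainen and P. Törmä, Phys. Rev. A **73**, 053606 (2006).

[4] M. Kanász-Nagy and G. Zaránd, *Global superfluid phase diagram of three component fermions with magnetic ordering*, arXiv:1203.6065.

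[5] T. Paananen, P. Törmä and J.-P. Martikainen, Phys. Rev. A **75**, 023622 (2007).

[6] G. Catelani and E. A. Yuzbashyan, Phys. Rev. A **78**, 033615 (2008).

[7] *Hierarchy of pairing in imbalanced three-component one-dimensional Fermi gas*, arXiv:2504.21546.

[8] Y. Lu, L. Zhou and Y. Zhang, *Fulde-Ferrell superfluids in an asymmetric three-component Fermi gas*, arXiv:2602.24006.

[9] P. F. Bedaque and J. P. D'Incao, *Superfluid phases of the three-species fermion gas*, arXiv:cond-mat/0602525.

[10] H. Zhai, *Superfluidity in three-species mixture of Fermi gases across Feshbach resonances*, arXiv:cond-mat/0607459.

[11] O. H. T. Nummi, J. J. Kinnunen and P. Törmä, *Coexistence of pairing gaps in three-component Fermi gases*, arXiv:1011.5336.

[12] J. M. Danskin, *The Theory of Max-Min* (Springer, 1967). For the convex version used here, see D. P. Bertsekas, *Nonlinear Programming*, 2nd ed. (Athena Scientific, 1999), appendix B.

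[13] S. Giorgini, L. P. Pitaevskii and S. Stringari, Rev. Mod. Phys. **80**, 1215 (2008).
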